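\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cc}{\mathsf{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Prob}{Prob}

\title{Covering complexity for a fixed algebraic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
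We show that in positive characteristic, every irreducible representation of large dimension $N$ of a fixed connected algebraic group has covering complexity at least of order $\log N/\log\log N$, and that this bound is optimal up to a factor $\log\log\log N$. Over $\C$, we prove a bound independent of the representation for all subspaces spanned by subschemes of the flag variety. Boundedness for arbitrary complex subspaces is left open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $G$ be a connected linear algebraic group over an algebraically closed field $k$, and let $V$ be an irreducible rational representation of $G$, of dimension $N$. The \emph{additive diameter} of a nonzero subspace $U\subseteq V$ is
\[
\diam(U)=\min\{\,m : g_1U+\dots+g_mU=V \text{ for some } g_1,\dots,g_m\in G\,\}.
\]
It is at least $\lceil N/\dim U\rceil$. The \emph{covering complexity} of $V$ is
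\[
\cc(V)=\max_{0\neq U\subseteq V}\frac{\diam(U)}{\lceil N/\dim U\rceil}.
\]

Jezernik and \v{S}penko introduced these quantities for complex representations \cite{JS25,JS26}. Additive diameters control the number of summands in Waring problems for equivariant polynomial maps. The basic estimate of \cite{JS26} is
\[
1\leq\cc(V)\leq 2+\log N \qquad (k=\C).
\]
Here and below, $\log$ is the natural logarithm. The proof averages orthogonal projectors over a compact group, a device also used by Lubotzky-Zelmanov \cite{LZ08}.

Both extremes occur. By \cite{JS26}, the complexity is bounded on the irreducible representations of $\SL_2(\C)$, on the representations $\operatorname{Sym}^j\C^3$, and on the conjugation representations of $\SL_n(\C)$. It has order $\log N$ on suitable symmetric and exterior powers of $\C^n$ with $n\to\infty$. In all their unbounded examples the group varies, and Jezernik and \v{S}penko raise the following question \cite[\S1.5]{JS26}: \emph{for a fixed connected group, is $\cc(V)$ bounded?}

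We answer this question completely in positive characteristic, where the answer is negative for every non-solvable group. We stress that the question was asked over $\C$, and that we do not settle that case. What we prove over $\C$ is a positive answer, for all groups and all highest weights, for the subspaces that come from the geometry of the flag variety.

\subsection{Bounds in positive characteristic}

\begin{thm}[Lower bound]\label{thm:lb}
Assume $\operatorname{char}k=p>0$. There exists $c=c(G)>0$ such that every irreducible representation $V$ of $G$ of dimension $N\geq3$ satisfies
\[
\cc(V)\geq c\,\frac{\log N}{\log\log N}.
\]
The covering complexity is bounded on the irreducible representations of $G$ if and only if $G$ is solvable.
\end{thm}

The logarithmic upper bound does survive in characteristic $p$: one always has $\cc(V)\leq1+\log N$, see Corollary~\ref{cor:log}. This leaves open whether the denominator in Theorem~\ref{thm:lb} is needed. The next result, whose proof takes up most of the paper, shows that it is.

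\begin{thm}[Upper bound]\label{thm:ub}
There is an absolute constant $K$ such that for every $d\geq3$,
\[
\frac{d}{2\lceil\log_2(2d)\rceil}\leq\cc(V)\leq K\,\frac{d\log\log d}{\log d}
\]
in each of the following cases, in which $N=2^d$.
\begin{enumerate}[label=\alph*)]
\item The field $k$ is arbitrary, $G=\SL_2^d$ and $V=(k^2)^{\otimes d}$.
\item The field $k$ has characteristic $p$, $G=\SL_2$, and $V$ has highest weight $1+q+\dots+q^{d-1}$, where $q$ is a power of $p$ that is large enough in terms of $d$ and $k$.
\end{enumerate}
\end{thm}

By b), Theorem~\ref{thm:lb} is optimal up to a factor $O(\log\log\log N)$. Case a) is also of interest over $\C$. It gives a family whose complexity tends to infinity but is $o(\log N)$. We are not aware of an earlier example of this kind.

\subsection{Bounds over the complex numbers}

Let $k=\C$ and $N\geq2$. Write $X\subseteq\PP(V)$ for the orbit of the highest weight line.

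\begin{definition}[Geometric subspace]
A subspace $U\subseteq V$ is \emph{geometric} if it is the linear span of a nonempty closed subscheme $Z\subseteq X$. In other words, $U^\perp\subseteq V^*$ is the space of linear forms that vanish on $Z$.
\end{definition}

The scheme $Z$ may be reducible, non-reduced and of any dimension. Demazure modules are geometric, and so are the osculating spaces of $X$ of all orders, as well as sums of geometric subspaces.

\begin{thm}[Geometric subspaces]\label{thm:geo}
Set $n=\dim X$. Every geometric subspace $U\subseteq V$ satisfies
\[
\diam(U)\leq e\,n\log(n+1)\,\frac{N}{\dim U}+1.
\]
\end{thm}

Since $n\leq\dim G$, the constant depends only on $G$.

\begin{example}
The constant is optimal up to a factor $O(\log(n+1))$; compare \cite[Theorem D]{JS26}. Fix $X$ and an ample homogeneous line bundle $L$ on it, and let $V^*=H^0(X,L^{j})$ with $j\to\infty$. Let $Z$ be the divisor of a nonzero section $\sigma$ of $L$. Then $U^\perp=\sigma H^0(X,L^{j-1})$, so $\dim U\sim nN/j$. The section $(g_1\sigma)\cdots(g_j\sigma)$ annihilates $g_1U+\dots+g_jU$. Hence $\diam(U)>j\sim nN/\dim U$.
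\end{example}

\section{Generic intersections}

In this section the characteristic is arbitrary.

\subsection{The intersection inequality}

Over $\C$, the next lemma is \cite[Corollary 2.4]{JS26}. It is a form of the subspace condition of Bennett-Carbery-Christ-Tao \cite{BCCT08} for the quotient maps $V\to V/gW$. The proof is the classical argument for the uniqueness of a maximal destabilising subobject \cite{HN75}.

\begin{lemma}\label{lm:generic}
For all subspaces $S,W\subseteq V$, there exists $g\in G$ such that
\[
\dim(S\cap gW)\leq\frac{\dim S\,\dim W}{N}.
\]
\end{lemma}

\begin{proof}
Fix $W$ and set $\phi(S)=\min_g\dim(S\cap gW)$. The function $\phi$ is $G$-invariant, and each minimum is attained on a nonempty open subset of $G$. As $G$ is irreducible, a single $g$ attains the minima for $S$, $S'$, $S+S'$ and $S\cap S'$. The inclusion $(S\cap gW)+(S'\cap gW)\subseteq(S+S')\cap gW$ then gives
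\[
\phi(S+S')\geq\phi(S)+\phi(S')-\phi(S\cap S').
\]
Let $\eta=\max_{S\neq0}\phi(S)/\dim S$. By the above, the subspaces with $\phi(S)=\eta\dim S$ are stable under sums. The largest one is nonzero and $G$-invariant, so it is $V$. Therefore $\eta=\dim W/N$.
\end{proof}

By induction, for any subspaces $W_1,\dots,W_m$ of $V$ there are $g_1,\dots,g_m\in G$ with
\begin{equation}\label{eq:product}
\dim\bigcap_{i=1}^m g_iW_i\leq N\prod_{i=1}^m\frac{\dim W_i}{N}.
\end{equation}

\begin{corollary}\label{cor:log}
Let $U\subseteq V$ have dimension $u\geq1$. For each $m\geq 1$, some sum of $m$ translates of $U$ has codimension at most $Ne^{-mu/N}$. In particular, $\cc(V)\leq1+\log N$.
\end{corollary}

\begin{proof}
Apply \eqref{eq:product} in $V^*$ with $W_i=U^\perp$. For $m=\lfloor(N/u)\log N\rfloor+1$, the codimension is less than $1$.
\end{proof}

\subsection{Reduction to coordinate subspaces}

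\begin{definition}[Separable tuple]
A tuple $(W_1,\dots,W_m)$ of subspaces is \emph{separable} if $\bigcap_ig_iW_i=0$ for some $(g_i)\in G^m$.
\end{definition}

When such elements $(g_i)$ exist, they form a dense open subset of $G^m$.

\begin{lemma}\label{lm:torus}
Let $S$ be a torus in $G$. Assume the $m$-tuple $(W,\dots,W)$ is separable for every $S$-stable subspace $W\subseteq V^*$ with $\dim W\leq N/100$. Then $\cc(V)\leq5m$.
\end{lemma}

\begin{proof}
In each Grassmannian of $V^*$, the subspaces $W$ for which $(W,\dots,W)$ is not separable form a closed $G$-stable set. If this set is nonempty, it contains an $S$-fixed point by Borel's fixed point theorem. The assumption therefore extends to all $W$ with $\dim W\leq N/100$.

Let $U\neq0$. By Corollary~\ref{cor:log}, some sum $U'$ of $5\lceil N/\dim U\rceil$ translates of $U$ has codimension at most $e^{-5}N\leq N/100$. Taking $W=(U')^\perp$, we see that $m$ translates of $U'$ span $V$.
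\end{proof}

\section{Lower bound in positive characteristic}

The following construction is a linear version of the tribes function of Ben-Or and Linial \cite{BL90}.

\begin{lemma}\label{lm:tribes}
Assume $V=V_1\otimes\dots\otimes V_d$, where each $V_j$ is a representation of $G$ of dimension at least $2$. Then $\cc(V)\geq d/(2\lceil\log_2(2d)\rceil)$.
\end{lemma}

\begin{proof}
Set $a=\lceil\log_2(2d)\rceil$ and $m=\lfloor d/a\rfloor$. As $\cc(V)\geq1$, we may assume $m\geq1$. Group the factors into $m$ blocks of at least $a$ factors each. This gives $V=E_1\otimes\dots\otimes E_m$ with $\dim E_i\geq2^a\geq2m$. Choose hyperplanes $H_i\subseteq E_i$ and set $U=H_1\otimes\dots\otimes H_m$. Then
\[
\frac{\dim U}{N}\geq\Bigl(1-\frac1{2m}\Bigr)^m\geq\frac12.
\]
Given $g_1,\dots,g_m\in G$, let $\psi_i\in E_i^*$ have kernel $g_iH_i$. The nonzero form $\psi_1\otimes\dots\otimes\psi_m$ vanishes on every $g_iU$. Hence $\diam(U)\geq m+1$, and $\cc(V)\geq(m+1)/2\geq d/(2a)$.
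\end{proof}

We combine this with Steinberg's theorem. Write $L(\lambda)$ for the irreducible representation of highest weight $\lambda$, and $L(\lambda)^{[j]}$ for its twist by the $j$-th power of the Frobenius map. A dominant weight is \emph{restricted} if its coordinates in the basis of fundamental weights are less than $p$.

\begin{thm}[Steinberg {\cite{St63}, \cite[II.3.17]{Jantzen}}]\label{thm:steinberg}
For a simply connected semisimple group in characteristic $p$ and restricted weights $\lambda_0,\dots,\lambda_s$, one has
\[
L\Bigl(\sum\nolimits_jp^j\lambda_j\Bigr)\simeq\bigotimes\nolimits_jL(\lambda_j)^{[j]}.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
The unipotent radical $R_u(G)$ acts trivially on $V$, and the centre of $G/R_u(G)$ acts by scalars. Let $\widetilde G$ be the simply connected cover of the derived group of $G/R_u(G)$. The groups $G$ and $\widetilde G$ have the same image in $\PGL(V)$, so they define the same covering complexity.

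There are finitely many restricted weights for $\widetilde G$. Let $D$ be the largest dimension of the corresponding irreducible representations. After removing trivial factors, Theorem~\ref{thm:steinberg} expresses $V$ as a tensor product of $d$ representations with dimensions in $[2,D]$. Thus $\log N/\log D\leq d\leq\log_2N$, and Lemma~\ref{lm:tribes} gives the bound.

If $G$ is solvable, its irreducible representations have dimension $1$. Otherwise, $G/R_u(G)$ has an irreducible representation $L(\lambda)$ of dimension at least $2$. For $q$ a large power of $p$, Theorem~\ref{thm:steinberg} shows that $L((1+q+\dots+q^{d-1})\lambda)$ has dimension at least $2^d$. The complexity is then unbounded.
\end{proof}

\section{Upper bound for tensor products}

This section is devoted to Theorem~\ref{thm:ub}. Write $e_{+1},e_{-1}$ for the standard basis of $k^2$. For $A\subseteq\{\pm1\}^d$, let $W_A\subseteq(k^2)^{\otimes d}$ be the span of the vectors $e_{y_1}\otimes\dots\otimes e_{y_d}$ with $y\in A$. Throughout, we set
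\[
\ell=\log d,
\]
and ``$d$ large'' means larger than an absolute constant.

\begin{prop}\label{pr:main}
Let $d$ be large and $m=\lceil10^5d\log\ell/\ell\rceil$. If $|A|\leq2^d/100$, then the $m$-tuple $(W_A,\dots,W_A)$ is separable for $\SL_2^d$.
\end{prop}

We remove the tensor factors one at a time. Each removal splits the problem in two, and we choose the translates so that the total density of the subspaces barely increases in either half. This is possible as long as no single density jumps, so we first order the factors in a way that makes jumps rare.

\subsection{Ordering the coordinates}

Equip $\{\pm1\}^d$ with the uniform probability. Given a total order on the coordinates and a function $h\colon\{\pm1\}^d\to[0,1]$, set
\[
\partial_jh(y)=\E\bigl[\,y_jh(y)\bigm|(y_i)_{i\text{ before }j}\,\bigr].
\]
This function depends on the order only through the set of coordinates that precede $j$.

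The next lemma uses hypercontractivity in the manner of Kahn-Kalai-Linial \cite{KKL88}. It is close in spirit to the ``It Ain't Over Till It's Over'' theorem \cite{MOO10,EWW23}. The only input is Bonami's lemma \cite[\S9.1]{OD14}: a real polynomial $P$ of degree at most $a$ on $\{\pm1\}^d$ satisfies $\|P\|_4^4\leq9^a\|P\|_2^4$.

\begin{l}\end{l}\vspace{-\baselineskip}
\begin{lemma}\label{lm:order}
Let $d$ be large and let $r$ be an integer with $d/\ell\leq r\leq d$. Let $R'$ be a set of at most $r/3$ coordinates, and let $\cF$ be a family of at most $\ell$ functions $\{\pm1\}^d\to[0,1]$. There is a set $R\supseteq R'$ of $r$ coordinates such that, for every order in which $R$ comes last and every $\theta\in(0,1]$,
\[
\Prob\Bigl(\,\max_{h\in\cF}\max_{j\notin R}|\partial_jh|>\theta\Bigr)\leq20\,\ell\,\theta^{-4}\exp\Bigl(-\frac{r\ell}{20d}\Bigr).
\]
\end{lemma}

\begin{proof}
Expand $h=\sum_S\hat h(S)y_S$, where $y_S=\prod_{i\in S}y_i$. We have $\sum_S\hat h(S)^2\leq1$. Set
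\[
I_j(h)=\sum_{S\ni j,\ |S|\leq\ell/10}\hat h(S)^2,
\]
so that $\sum_jI_j(h)\leq\ell/10$. Call $j$ \emph{heavy} if $I_j(h)>d^{-1/2}$ for some $h\in\cF$. There are at most $\ell^2\sqrt d\leq r/6$ heavy coordinates.

Put $R'$ and the heavy coordinates in $R$, and choose the remaining elements of $R$ uniformly at random. There are at least $r/2$ of them, so a given set $S$ avoids $R$ with probability at most $(1-\frac r{2d})^{|S|}$. We may thus fix $R$ with
\begin{equation}\label{eq:high}
\sum_{h\in\cF}\ \sum_{S\cap R=\emptyset,\ |S|>\ell/10}\hat h(S)^2\leq\ell\exp\Bigl(-\frac{r\ell}{20d}\Bigr).
\end{equation}

Consider an order in which $R$ comes last, and let $j\notin R$. The function $y_j\partial_jh$ is the sum of the terms $\hat h(S)y_S$ for which $j$ is the last element of $S$. All these sets $S$ avoid $R$. Write $y_j\partial_jh=P_{h,j}+Q_{h,j}$, where $P_{h,j}$ collects the terms with $|S|\leq\ell/10$. Then $\sum_h\sum_{j\notin R}\|Q_{h,j}\|_2^2$ is the left-hand side of \eqref{eq:high}. Moreover $\|P_{h,j}\|_2^2\leq d^{-1/2}$ and $\sum_j\|P_{h,j}\|_2^2\leq1$. Since $9^{\ell/10}\leq d^{1/4}$, Bonami's lemma yields
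\[
\sum_{h\in\cF}\sum_{j\notin R}\|P_{h,j}\|_4^4\leq\ell\,d^{-1/4}\leq\ell\exp\Bigl(-\frac{r\ell}{20d}\Bigr).
\]
It remains to sum the Markov inequalities
\[
\Prob(|\partial_jh|>\theta)\leq16\,\theta^{-4}\|P_{h,j}\|_4^4+4\,\theta^{-2}\|Q_{h,j}\|_2^2.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{pr:main}}

Let $f$ be the indicator function of $A$. Besides the jumps of $f$, we will have to control the jumps of the conditional probability of a later jump, and so on. This is done on about $\log\ell$ scales.

\medskip
\noindent{\bf Parameters.} For $t\geq0$, set
\[
r_t=\lceil4^{-t}d\rceil,\qquad\gamma_t=\frac{4^{-t}\ell}{100},\qquad\beta_t=e^{-\gamma_t},\qquad\theta_t=\frac{\beta_{t+2}}{\ell^2}.
\]
Set also $r_{-1}=d$. Let $T$ be the largest integer such that $\gamma_T\geq3\log\ell$. For $d$ large, we have
\begin{equation}\label{eq:param}
1\leq T\leq\log\ell,\qquad\frac d\ell\leq r_T\leq\frac{1200\,d\log\ell}{\ell}+1<\frac m2,
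\end{equation}
and $r_{t+1}\leq r_t/3$ for $0\leq t<T$.

\medskip
\noindent{\bf Construction of the order.} We construct final segments
\[
\emptyset=R_{T+1}\subseteq R_T\subseteq\dots\subseteq R_1\subseteq R_0=\{1,\dots,d\}
\]
with $|R_s|=r_s$ for $s\leq T$. For $1\leq s\leq T$, we call $R_{s-1}\setminus R_s$ the \emph{$s$-th window}. We define simultaneously
\[
\cF_s=\{f\}\cup\{b_t:s+2\leq t\leq T\},
\]
where $b_s$ is the indicator function of the event that $|\partial_jh|>\theta_s$ for some $h\in\cF_s$ and some $j$ in the $s$-th window.

These definitions are not circular. By descending induction, $b_t$ is determined by the ordered set $R_{t-1}$. Hence $\cF_s$ is determined by the ordered set $R_{s+1}$. For $s=T,\dots,1$ in turn, we may therefore obtain $R_s$ from Lemma~\ref{lm:order} with $R'=R_{s+1}$, $r=r_s$ and $\cF=\cF_s$, and then order $R_s\setminus R_{s+1}$ arbitrarily. We order the first window arbitrarily as well.

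As $\theta_s^{-4}=\ell^8e^{\gamma_s/4}$ and $\gamma_s\geq3\log\ell$, the lemma gives
\begin{equation}\label{eq:rare}
\E\,b_s\leq20\,\ell^9e^{\gamma_s/4}e^{-5\gamma_s}\leq\beta_s\qquad(1\leq s\leq T).
\end{equation}

From now on the coordinates are numbered in this order. For $x\in\{\pm1\}^j$, write $h(x)$ for the mean of $h$ over the points that begin with $x$. Write $\partial h(x)$ for the value of $\partial_{j+1}h$ at those points. Thus
\[
h(x,\pm1)=h(x)\pm\partial h(x),\qquad|\partial h(x)|\leq h(x).
\]

\medskip
\noindent{\bf Positions.} A \emph{position at time $j$} is a finite list $(x_i)_i$ of elements of $\{\pm1\}^j$. Setting $A(x)=\{y:(x,y)\in A\}$, we call the position \emph{good} if the tuple $(W_{A(x_i)})_i$ is separable for $\SL_2^{d-j}$. We need to prove that the initial position, made of $m$ empty strings, is good. We use three rules.
\begin{enumerate}[label=\alph*)]
\item A position with a good sublist is good.
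\item A position at time $j$ with $\prod_if(x_i)<2^{-(d-j)}$ is good.
\item If there are signs $\sigma_i$ such that the positions $(x_i,\sigma_i)_i$ and $(x_i,-\sigma_i)_i$ are both good, then $(x_i)_i$ is good.
\end{enumerate}
Rule a) is clear, and b) follows from \eqref{eq:product}. For c), the two separability conditions define dense open sets of tuples $(g_i')$ in $\SL_2^{d-j-1}$, so some tuple satisfies both. Let $w_i\in\SL_2$ be the identity if $\sigma_i=1$, and an element exchanging the coordinate axes if $\sigma_i=-1$. Then
\[
\bigcap_i(w_i\otimes g_i')W_{A(x_i)}=\bigoplus_{z=\pm1}e_z\otimes\bigcap_ig_i'W_{A(x_i,\sigma_iz)}=0,
\]
which proves c).

\medskip
\noindent{\bf The strategy.} Consider a position at time $j<d-r_T$, with $j+1$ in the $s$-th window. First, delete each $x_i$ such that $|\partial h(x_i)|>\theta_s$ for some $h\in\cF_s$. Note that a deleted string satisfies $b_s(x_i)=1$.

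Next, attach to each remaining $x_i$ the vector whose entries are, in this order,
\[
\frac{\partial b_t(x_i)}{\beta_t+b_t(x_i)}\quad(t\in\{s,s+1\},\ t\leq T),\qquad\frac{\partial h(x_i)}{\theta_s}\quad(h\in\cF_s).
\]
There are at most $T+2$ entries, and they lie in $[-1,1]$. Choose signs $\sigma_i$ for these vectors by Lemma~\ref{lm:signs} below, and pass to either of the positions $(x_i,\pm\sigma_i)_i$. In both cases:
\begin{itemize}
\item for $h\in\cF_s$, the sum $\sum_ih(x_i)$ increases by at most $2(T+2)\theta_s$;
\item for $t\in\{s,s+1\}$ with $t\leq T$, the sum
\[
\Phi_t=\sum_i\log\Bigl(1+\frac{b_t(x_i)}{\beta_t}\Bigr)
\]
increases by at most $4$, because $\log(1+\delta)\leq\delta$.
\end{itemize}
All these sums have nonnegative terms, so deletions do not increase them. By rules a) and c), it is enough to show that every position reached in this way at time $d-r_T$ is good.

\medskip
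\noindent{\bf Counting the deletions.} Fix $1\leq t\leq T$. Initially $\sum_ib_t(x_i)\leq m\beta_t$, by \eqref{eq:rare}. In each window $s\leq t-2$, we have $b_t\in\cF_s$ and $\theta_s\leq\beta_t/\ell^2$. At the beginning of the window $\max(t-1,1)$, we thus have
\[
\sum_ib_t(x_i)\leq m\beta_t+2(T+2)\frac{d\beta_t}{\ell^2}\leq2m\beta_t,
\]
and consequently $\Phi_t\leq2m$. From then until the end of the $t$-th window there are at most $r_{t-2}$ steps, and each adds at most $4$ to $\Phi_t$. Each deletion in the $t$-th window subtracts at least $\gamma_t$. As $\Phi_t\geq0$ and $r_{t-2}\leq32\cdot4^{-t}d$, the number of deletions in that window is at most
\[
\frac{2m+4r_{t-2}}{\gamma_t}\leq\frac{2m}{\gamma_t}+\frac{12800\,d}{\ell}.
\]
We have $\sum_{t\leq T}\gamma_t^{-1}\leq\frac43\gamma_T^{-1}$. Hence the total number of deletions is at most
\[
\frac{m}{\log\ell}+\frac{12800\,d\log\ell}{\ell}\leq\frac m4.
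\]

\medskip
\noindent{\bf Conclusion.} The function $f$ belongs to every $\cF_s$, and $\theta_s\leq\ell^{-2}$. At time $d-r_T$, we therefore have
\[
\sum_if(x_i)\leq\frac m{100}+2(T+2)\frac d{\ell^2}\leq\frac m{50}.
\]
At least $3m/4$ strings remain, and at most $m/25$ of them satisfy $f(x_i)>1/2$. By \eqref{eq:param},
\[
\prod_if(x_i)\leq2^{-m/2}<2^{-r_T}.
\]
The position is good by rule b). \qed

\medskip
The signs were provided by the following standard consequence of the Beck-Fiala rounding procedure \cite{BF81}.

\begin{lemma}\label{lm:signs}
For any vectors $v_1,\dots,v_m\in[-1,1]^n$, there are signs $\sigma_i$ such that $|\sum_i\sigma_iv_{i,a}|\leq2a$ for all $1\leq a\leq n$.
\end{lemma}

\begin{proof}
Start from $\sigma=0\in[-1,1]^m$, and call an index $i$ free if $|\sigma_i|<1$. When there are $\nu\geq1$ free indices, there is a nonzero direction supported on them that preserves the sums $\sum_i\sigma_iv_{i,a}$ for all $a<\nu$. Move in this direction until some free entry reaches $\pm1$, and repeat. The $a$-th sum stays zero until at most $a$ indices are free. After that, it changes by at most $2a$.
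\end{proof}

\subsection{Proof of Theorem~\ref{thm:ub}}

In both cases $V$ is a tensor product of $d$ self-dual representations of dimension $2$; in case b) this follows from Theorem~\ref{thm:steinberg}. The lower bound is then Lemma~\ref{lm:tribes}. For the upper bound, Corollary~\ref{cor:log} allows us to assume $d$ large. We identify $V^*$ with $(k^2)^{\otimes d}$ and take $m$ as in Proposition~\ref{pr:main}.

In case a), the weight spaces of the diagonal torus are the coordinate lines, so its stable subspaces are the $W_A$. Proposition~\ref{pr:main} and Lemma~\ref{lm:torus} give $\cc(V)\leq5m$.

In case b), the group $\SL_2$ acts through
\[
\iota(g)=(g,Fg,\dots,F^{d-1}g)\in\SL_2^d,
\]
where $F$ raises the matrix entries to the power $q$. The weights $\sum_j\pm q^j$ are distinct, so the subspaces stable under the diagonal torus are again the $W_A$.

There are finitely many sets $A$ with $|A|\leq2^d/100$. By Proposition~\ref{pr:main}, there is thus a nonzero regular function $P$ on $(\SL_2^d)^m$, independent of $q$, such that $P(g_1,\dots,g_m)\neq0$ implies $\bigcap_ig_iW_A=0$ for all of them. The map
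\[
\pi\colon k^3\to\SL_2,\qquad\pi(a,b,c)=\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}1&0\\b&1\end{pmatrix}\begin{pmatrix}1&c\\0&1\end{pmatrix}
\]
is dominant and commutes with the $q$-th power map. Composing $P$ with $\pi$ in each factor, we obtain a nonzero polynomial $\widetilde P$ in variables $z_{i,j,a}$, where $1\leq i\leq m$, $0\leq j<d$ and $1\leq a\leq3$.

If $q>\deg\widetilde P$, the substitution $z_{i,j,a}=z_{i,a}^{q^j}$ sends distinct monomials of $\widetilde P$ to distinct monomials. Hence $P$ does not vanish identically on $\iota(\SL_2)^m$. Lemma~\ref{lm:torus} now gives $\cc(V)\leq5m$. \qed

\section{Geometric subspaces}

We prove Theorem~\ref{thm:geo}. The logarithm in Corollary~\ref{cor:log} is the cost of bringing an intersection down from dimension about $N$ to dimension $0$. For a geometric subspace, a single vector in the intersection generates a subspace of positive density in a slightly larger representation, and that density can be ruled out at bounded cost. Multiplying by sections and comparing Hilbert functions in this way is a familiar step in zero estimates, see \cite{Ph86}.

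\begin{proof}[Proof of Theorem~\ref{thm:geo}]
As in the proof of Theorem~\ref{thm:lb}, we may assume $G$ is semisimple and simply connected. Let $\lambda=\sum_ia_i\omega_i$ be the highest weight of $V$, expanded in fundamental weights. Set
\[
\mu=\sum_i\lfloor a_i/n\rfloor\,\omega_i,\qquad N_0=\dim L(\mu),\qquad N_1=\dim L(\lambda+\mu).
\]
The weights $\lambda$ and $\mu$ define globally generated homogeneous line bundles $\mathcal L$ and $\mathcal M$ on $X$. By the Borel-Weil theorem, the spaces of sections of $\mathcal L$, $\mathcal M$ and $\mathcal L\otimes\mathcal M$ are the irreducible representations $V^*$, $L(\mu)^*$ and $L(\lambda+\mu)^*$.

We first compare dimensions. For every $i$,
\[
a_i+\lfloor a_i/n\rfloor+1\leq\min\Bigl\{\bigl(1+\tfrac1n\bigr)(a_i+1),\ (n+1)\bigl(\lfloor a_i/n\rfloor+1\bigr)\Bigr\}.
\]
Weyl's formula reads $\dim L(\nu)=\prod_{\alpha>0}\langle\nu+\rho,\alpha^\vee\rangle/\langle\rho,\alpha^\vee\rangle$, where $\rho=\sum_i\omega_i$. For $\nu\in\{\lambda,\mu,\lambda+\mu\}$, only the $n$ positive roots with $\langle\lambda,\alpha^\vee\rangle\neq0$ contribute. It follows that
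\begin{equation}\label{eq:weyl}
N_1\leq eN,\qquad N_1\leq(n+1)^nN_0.
\end{equation}

Let $U$ be the span of $Z$, and let $u=\dim U$. Write $\cI_Z$ for the ideal sheaf of $Z$, and set
\[
W=U^\perp=H^0(X,\cI_Z\otimes\mathcal L),\qquad W'=H^0(X,\cI_Z\otimes\mathcal L\otimes\mathcal M).
\]
Since $\mathcal M$ is globally generated, it has a section that vanishes at no associated point of $Z$. Multiplication by this section is injective on $\mathcal L_{|Z}$, so it embeds $V^*/W$ into $L(\lambda+\mu)^*/W'$. Hence $W'$ has codimension at least $u$.

Let $1\leq m<\diam(U)$. By \eqref{eq:product} and \eqref{eq:weyl}, there are $g_1,\dots,g_m\in G$ with
\[
\dim\bigcap_ig_iW'\leq N_1\exp\Bigl(-\frac{mu}{eN}\Bigr).
\]
The translates $g_iU$ do not span $V$, so there is a nonzero section $\varphi\in\bigcap_ig_iW$. Its multiples $\varphi H^0(X,\mathcal M)$ form a subspace of $\bigcap_ig_iW'$, of dimension $N_0$ because $X$ is integral. Using \eqref{eq:weyl} again, we get
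\[
(n+1)^{-n}\leq\exp\Bigl(-\frac{mu}{eN}\Bigr).
\]
This means $m\leq e\,n\log(n+1)\,N/u$, and the theorem follows.
\end{proof}

\begin{remark}
The hypothesis on $U$ serves only to ensure that $U^\perp\cdot H^0(X,\mathcal M)$ has codimension at least $\dim U$. For a general subspace this product can be the whole of $H^0(X,\mathcal L\otimes\mathcal M)$. This is why the argument does not decide the question of Jezernik and \v{S}penko over $\C$.
\end{remark}

\end{document}
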